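\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\ISB}{\mathrm{ISB}}
\newcommand{\MISE}{\mathrm{MISE}}
\newcommand{\VHK}{V_{\mathrm{HK}}}

\title{Short proofs of the variance bounds for density estimation\\
by randomized quasi-Monte Carlo and stratification}
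\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben Abdellah, L'Ecuyer, Owen, and Puchhammer proved two main bounds for a kernel
density estimator whose sample is simulated from evenly spread points in the unit
cube. One bounds the Hardy--Krause variation of the estimator's integrand, and hence
its variance under randomized quasi-Monte Carlo. The other bounds its variance under
stratified sampling. We give short proofs of both, with no additional hypotheses.
The first needs only the product rule and a substitution in one variable. The second
is a single telescoping sum. The constants also improve: the stratification bound is
halved, and an exceptional term in the two-dimensional variation bound can be made
arbitrarily small.
\end{abstract}

\section{Introduction}

Suppose that a simulation turns a uniform random point $\bU$ of $[0,1]^s$ into a real
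output $X=g(\bU)$, and that $X$ has a density $f$. To estimate $f$ on a bounded
interval $[a,b]$, one runs the simulation at points $\bU_1,\dots,\bU_n$ and forms the
\emph{kernel density estimator} (KDE)
\begin{equation}\label{eq:kde}
 \hat f_n(x)=\frac1n\sum_{i=1}^n\varphi(g(\bU_i)),
 \qquad\text{where}\quad \varphi(t)=\frac1h\,k\Bigl(\frac{x-t}{h}\Bigr).
\end{equation}
Here $k$ is the \emph{kernel} and $h>0$ is the \emph{bandwidth}. The dependence of
$\varphi$ on $x$ and $h$ is left implicit. The \emph{mean integrated square error}
(MISE) is the \emph{integrated variance} (IV) plus the \emph{integrated square bias}
(ISB):
\[
 \MISE=\IV+\ISB=\int_a^b\Var[\hat f_n(x)]\dd x
   +\int_a^b\bigl(\EE[\hat f_n(x)]-f(x)\bigr)^2\dd x .
\]
With independent points, that is, with Monte Carlo (MC), a well-chosen bandwidth gives
a MISE of order $n^{-4/5}$ \cite{Scott}.

Ben Abdellah, L'Ecuyer, Owen, and Puchhammer \cite{BLOP} studied what is gained by
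using \emph{randomized quasi-Monte Carlo} (RQMC) or \emph{stratified} points instead.
Their theory has two main results. The first \cite[Proposition 4.1]{BLOP} says that
the Hardy--Krause variation of $\varphi\circ g$ is at most
$ch^{-s}+\cO(h^{-s+1})$, with an explicit $c$. It leads to
$\MISE=\cO(n^{-4/(s+2)+\epsilon})$ under RQMC. The second
\cite[Proposition 5.2]{BLOP} says that, for monotone $g$, stratification gives
\[
 \IV\le (b-a)\,s\,k(0)^2\,h^{-2}n^{-(s+1)/s}.
\]
It leads to $\MISE=\cO(n^{-(2/3)(s+1)/s})$. The survey \cite{LP} restates the first
result without proof, and we know of no proofs other than those in \cite{BLOP}. Our
purpose is to prove both results more simply, constants included.

The original proof of the variation bound expands every mixed derivative over set
partitions by Fa\`a di Bruno's formula \cite{Hardy}, a tool also used for the
variation of compositions in \cite{BO}. It then sorts the partitions according to
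whether they have a singleton block, selects such a block, and applies a
change-of-variables lemma. We keep the idea from \cite{BLOP} that a substitution in
one coordinate saves a factor $1/h$, but we need no partitions. We differentiate in
all coordinates but one, recording only the leading coefficient. The last derivative
then costs nothing in powers of $h$, because we integrate in its direction, and all
terms but one go into the remainder at once.

The original proof of the stratification bound, modeled on \cite{LLT}, has three
lemmas. They pass from the KDE to the empirical distribution function by integration
by parts and a covariance bound, count the cells cut by a level set of $g$ along
diagonal strings, and bound the variance of the empirical distribution function. We
bypass all three. Reflecting the falling half of the kernel gives a monotone function
whose increment across a cell controls the variance in that cell, and these increments
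telescope. The ingredients are classical. The reflected kernel is Jordan's running
variation of $\varphi$, and comparing opposite corners of grid cells is a standard way
to integrate or approximate monotone functions; see \cite{Papa} and
\cite[Chapter 4]{Kunsch}.

Sections \ref{sec:kde} and \ref{sec:kh} collect the standard facts about bias and RQMC
integration that turn variance bounds into MISE rates. The variation bound is proved
in Section~\ref{sec:rqmc} and the stratification bound in Section~\ref{sec:strat}.
These two proofs use no cited result. Section~\ref{sec:conclusion} concludes.

Throughout, $\cO(\cdot)$ bounds are for $0<h\le1$, with constants that do not depend
on $x$, $h$, or $n$. We write $\|\cdot\|_1$ for the $L^1$ norm, $\|\cdot\|_\infty$ for
the supremum norm, and $\II(\cdot)$ for an indicator.

\section{The kernel density estimator and its bias}\label{sec:kde}

\begin{assumption}\label{ass:k}
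The kernel $k$ is an even probability density, nonincreasing on $[0,\infty)$, with
$k(0)<\infty$ and $\mu_2:=\int_\RR w^2k(w)\dd w<\infty$.
\end{assumption}

\begin{assumption}\label{ass:f}
The density $f$ has two continuous derivatives on a neighborhood of $[a,b]$.
\end{assumption}

Assumption~\ref{ass:f} serves only to control the bias; \cite{BLOP} asks for four
derivatives on $[a,b]$, endpoints included. Every sampling scheme considered here has
$\EE[\hat f_n(x)]=\EE[\varphi(X)]$, so the bias is that of MC, and the classical
expansion \cite{Scott} applies:
\begin{equation}\label{eq:bias}
 \ISB=Bh^4+o(h^4)\quad\text{as } h\to0,
 \qquad B=\frac{\mu_2^2}{4}\int_a^b f''(x)^2\dd x .
\end{equation}
To recall why, write the bias as $\int k(w)[f(x-hw)-f(x)]\dd w$ and fix a small
$\delta>0$. By Taylor's formula, the range $|w|\le\delta/h$ contributes
$\mu_2f''(x)h^2/2+o(h^2)$. The rest is at most
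$h^{-1}k(\delta/h)+f(x)\int_{|w|>\delta/h}k(w)\dd w$ in absolute value. This is
$o(h^2)$, since $\mu_2<\infty$ and the monotonicity of $k$ force $w^3k(w)\to0$. Both
estimates are uniform over $x\in[a,b]$.

\section{The Koksma--Hlawka bound for RQMC integration}\label{sec:kh}

Let $\cS=\{1,\dots,s\}$ and $\partial_j=\partial/\partial u_j$. For
$\fv\subseteq\cS$, let $\partial_\fv=\prod_{j\in\fv}\partial_j$. As in \cite{BLOP},
this notation presupposes that the order of differentiation is immaterial. For a
function $\psi$ on $[0,1]^s$ whose derivatives $\partial_\fv\psi$ exist and are
bounded, the \emph{Hardy--Krause variation} is
\begin{equation}\label{eq:hk}
 \VHK(\psi)=\sum_{\emptyset\ne\fv\subseteq\cS}\int_{[0,1]^{|\fv|}}
   |\partial_\fv\psi(\bu_\fv,\bone)|\dd\bu_\fv ,
\end{equation}
where $(\bu_\fv,\bone)$ has coordinates $u_j$ for $j\in\fv$ and $1$ for $j\notin\fv$.
The \emph{star discrepancy} $D^*(P_n)$ of $P_n=\{\bU_1,\dots,\bU_n\}$ is the supremum,
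over boxes $[\mathbf 0,\bu)$ in the cube, of the absolute difference between the volume
of the box and the fraction of the points that it contains. The \emph{Koksma--Hlawka
inequality} \cite{Nied} is
\[
 \Bigl|\frac1n\sum_{i=1}^n\psi(\bU_i)-\int_{[0,1]^s}\psi(\bu)\dd\bu\Bigr|
 \le\VHK(\psi)\,D^*(P_n).
\]
In an RQMC point set, each $\bU_i$ is uniform over the cube. Taking
$\psi=\varphi\circ g$ and squaring therefore gives
\begin{equation}\label{eq:kh}
 \Var[\hat f_n(x)]\le\VHK(\varphi\circ g)^2\;\EE[D^*(P_n)^2].
\end{equation}

\section{Bounding the variation and the IV under RQMC}\label{sec:rqmc}

We write $g_j=\partial_jg$ and $g_{j\ell}=\partial_j\partial_\ell g$. The hypotheses
are those of \cite{BLOP}.

\begin{assumption}\label{ass:smooth}
The kernel is of class $C^s$, and $k,k',\dots,k^{(s)}$ are bounded and integrable.
\end{assumption}

\begin{assumption}\label{ass:g}
The derivatives $\partial_\fv g$, $\fv\subseteq\cS$, exist and are bounded on
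$[0,1]^s$, and $g_1,\dots,g_s$ are continuous. For each $j$ there is an integer $M_j$
such that every segment crossing the cube parallel to the $j$th axis splits into at
most $M_j$ intervals on which $g$ is monotone.
\end{assumption}

Put $G_j=\|\prod_{\ell\ne j}g_\ell\|_\infty$, an empty product being $1$, and
\[
 c_j=M_jG_j\|k^{(s)}\|_1+\II(s=2)\,M_j\|k''\|_\infty\|g_{12}\|_1 .
\]

\begin{proposition}\label{prop:hk}
Under Assumptions \ref{ass:k}, \ref{ass:smooth}, and \ref{ass:g}, uniformly in
$x\in\RR$,
\begin{equation}\label{eq:main}
 \VHK(\varphi\circ g)\le\Bigl(\min_{j\in\cS}c_j\Bigr)h^{-s}+\cO(h^{-s+1}).
\end{equation}
When $s=2$, the second term of $c_j$ may be replaced by any $\eta>0$, with an implied
constant that depends on $\eta$. It may be replaced by $0$ if $f$ is bounded.
\end{proposition}

Inequality \eqref{eq:main} is \cite[Proposition 4.1]{BLOP}. For $s=2$, the argument
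given there produces $\|k'\|_\infty\|g_{12}\|_1$ as the second term of $c_j$, rather
than the term stated. The proof below covers both versions. We first record the rates
that follow \cite[Corollary 4.2]{BLOP}.

\begin{corollary}\label{cor:hk}
Let Assumptions \ref{ass:k}--\ref{ass:g} hold, and let $P_n$ be RQMC point sets with
$D^*(P_n)=\cO(n^{-1+\epsilon})$ for every $\epsilon>0$, surely or in root mean square.
Then $\IV=\cO(n^{-2+\epsilon}h^{-2s})$ for every $\epsilon>0$, and a bandwidth of exact
order $n^{-1/(s+2)}$ gives $\MISE=\cO(n^{-4/(s+2)+\epsilon})$.
\end{corollary}

\begin{proof}
Insert \eqref{eq:main} in \eqref{eq:kh}, integrate over $[a,b]$, and add
\eqref{eq:bias}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hk}]
Let $F_m=\varphi^{(m)}\circ g$. For $0\le m<s$, the product rule reads
\begin{equation}\label{eq:rule}
 \partial_j(p\,F_m)=p\cdot g_jF_{m+1}+(\partial_jp)\cdot F_m .
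\end{equation}
The two factors that depend on $h$ obey bounds of the same order:
\begin{equation}\label{eq:two}
 \int_0^1|g_jF_{m+1}|\dd u_j\le M_j\|k^{(m+1)}\|_1\,h^{-m-1},
 \qquad |F_m|\le\|k^{(m)}\|_\infty\,h^{-m-1}.
\end{equation}
The second bound is immediate. For the first, substitute $t=g(\bu)$ on each of the at
most $M_j$ intervals of monotonicity. Each contributes at most
$\|\varphi^{(m+1)}\|_1=\|k^{(m+1)}\|_1h^{-m-1}$.

Starting from $F_0$ and applying \eqref{eq:rule} once for each coordinate in a set
$\fw\subseteq\cS$, we get
\begin{equation}\label{eq:expand}
 \partial_\fw F_0=\sum_{m=0}^{|\fw|}p_mF_m,
 \qquad p_{|\fw|}=\prod_{\ell\in\fw}g_\ell ,
\end{equation}
where each $p_m$ is a polynomial, independent of $x$ and $h$, in derivatives of $g$ of
order at most one in each coordinate of $\fw$ and of order zero in the others. In
particular, $p_m$ and $\partial_jp_m$ are bounded for $j\notin\fw$.

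For each $\fv$ in \eqref{eq:hk}, take any $j\in\fv$, and apply $\partial_j$ to
\eqref{eq:expand} with $\fw=\fv\setminus\{j\}$. By \eqref{eq:rule} and \eqref{eq:two},
the $m$th term contributes $\cO(h^{-m-1})$ to \eqref{eq:hk}. As $m\le|\fv|-1$, this is
$\cO(h^{-s+1})$ except for the single term with $\fv=\cS$ and $m=s-1$. Its coefficient
is $p=\prod_{\ell\ne j}g_\ell$, so \eqref{eq:rule} and \eqref{eq:two} give, for any
$j\in\cS$,
\[
 \VHK(F_0)\le M_jG_j\|k^{(s)}\|_1\,h^{-s}+J+\cO(h^{-s+1}),
 \qquad J=\int_{[0,1]^s}|(\partial_jp)\,F_{s-1}|\dd\bu .
\]

It remains to bound $J$. If $s=1$, then $p=1$ and $J=0$. If $s\ge3$, each summand of
$\partial_jp=\sum_{\ell\ne j}g_{j\ell}\prod_{i\ne j,\ell}g_i$ is a bounded multiple of
some $g_i$. Integrating first in $u_i$ and using \eqref{eq:two} with $m=s-2$ gives
$J=\cO(h^{-s+1})$.

If $s=2$, then $\partial_jp=g_{12}$, so $J\le\|k'\|_\infty\|g_{12}\|_1h^{-2}$. Also,
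$g(\bU)$ has density $f$, and $f\le L+(f-L)_+$ for any $L>0$. Hence
\[
 J\le\|g_{12}\|_\infty\int_\RR|\varphi'(t)|f(t)\dd t
  \le\|g_{12}\|_\infty\Bigl(L\|k'\|_1h^{-1}
   +\|k'\|_\infty\|(f-L)_+\|_1\,h^{-2}\Bigr).
\]
Since $\|(f-L)_+\|_1\to0$ as $L\to\infty$, we have $J\le\eta h^{-2}+\cO(h^{-1})$ for any
$\eta>0$, and for $\eta=0$ if $f$ is bounded. To obtain \eqref{eq:main}, take
$\eta=M_j\|k''\|_\infty\|g_{12}\|_1$. This is positive unless $\|g_{12}\|_1=0$, in which
case $J=0$.
\end{proof}

\section{Bounding the IV under stratified sampling}\label{sec:strat}

In this section neither $g$ nor $k$ has to be continuous, and $g$ may be unbounded.

\begin{assumption}\label{ass:strat}
We have $n=q^s$ for an integer $q\ge2$. The sample consists of independent points
$\bU_\bi$, $\bi\in\{0,\dots,q-1\}^s$, where $\bU_\bi$ is uniform over the cell with
lower corner $\bi/q$ and upper corner $(\bi+\bone)/q$.
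\end{assumption}

\begin{assumption}\label{ass:mono}
For each $j$, the function $g$ is either nondecreasing in $u_j$ throughout $(0,1)^s$ or
nonincreasing in $u_j$ throughout $(0,1)^s$.
\end{assumption}

\begin{proposition}\label{prop:strat}
Under Assumptions \ref{ass:k}, \ref{ass:strat}, and \ref{ass:mono}, for all $x\in\RR$
and $h>0$,
\begin{equation}\label{eq:strat}
 \Var[\hat f_n(x)]\le\tfrac12\,s\,k(0)^2\,h^{-2}n^{-(s+1)/s}.
\end{equation}
Thus $\IV\le A\,h^{-2}n^{-(s+1)/s}$, where $A=(b-a)\,s\,k(0)^2/2$.
\end{proposition}

This is \cite[Proposition 5.2]{BLOP} with the constant halved. It yields
\cite[Corollary 5.3]{BLOP} with a correspondingly smaller constant.

\begin{corollary}\label{cor:strat}
Suppose also that Assumption~\ref{ass:f} holds and that $B>0$ in \eqref{eq:bias}. With
$\kappa=(A/(2B))^{1/6}$ and $h=\kappa n^{-(s+1)/(6s)}$,
\[
 \MISE\le(3B\kappa^4+o(1))\,n^{-(2/3)(s+1)/s}.
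\]
This rate is faster than $n^{-4/5}$ for $s\le4$ and equal to it for $s=5$.
\end{corollary}

\begin{proof}
Add \eqref{eq:bias} to the IV bound. The stated $h$ minimizes
$Ah^{-2}n^{-(s+1)/s}+Bh^4$, and $A\kappa^{-2}=2B\kappa^4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strat}]
The reflections $u_j\mapsto1-u_j$ permute the cells, so we may take $g$ nondecreasing
in every coordinate. The function $\varphi$ is nonnegative, rises to $H=k(0)/h$ at
$t=x$, and then falls. Reflect its falling half by setting
\[
 \Phi(t)=\varphi(t)\ \text{ for } t\le x,
 \qquad \Phi(t)=2H-\varphi(t)\ \text{ for } t>x .
\]
Then $\Phi$ is nondecreasing with values in $[0,2H]$, and $\varphi=H-|H-\Phi|$, so
$|\varphi(t)-\varphi(t')|\le|\Phi(t)-\Phi(t')|$. Let $\Psi=\Phi\circ g$ on $(0,1)^s$. On
the boundary of the cube, put $\Psi=0$ where some coordinate is $0$, and $\Psi=2H$
elsewhere. Then $\Psi$ is nondecreasing on $[0,1]^s$. Its increment across a cell is
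\[
 \Delta_\bi=\Psi((\bi+\bone)/q)-\Psi(\bi/q).
\]

Almost surely, $\varphi(g(\bU_\bi))$ lies in a fixed interval of length at most
$\min(H,\Delta_\bi)$. It is within half this length of the midpoint, so its variance is
at most $H\Delta_\bi/4$. In $\sum_\bi\Delta_\bi$, each of the $(q-1)^s$ interior grid
points occurs once with each sign and cancels. The remaining lower corners have
$\Psi=0$, and the remaining $q^s-(q-1)^s\le sq^{s-1}$ upper corners have $\Psi=2H$. By
independence,
\[
 \Var[\hat f_n(x)]\le\frac{H}{4n^2}\sum_\bi\Delta_\bi
 \le\frac{H}{4n^2}\cdot2H\,sq^{s-1}
 =\tfrac12\,s\,H^2\,n^{-(s+1)/s}. \qedhere
\]
\end{proof}

Equality can hold in \eqref{eq:strat}: take $s=1$, $g(u)=u$, the uniform kernel on
$[-1/2,1/2]$, and $x\pm h/2$ at the midpoints of two different cells. The proof also
applies to a $q_1\times\dots\times q_s$ grid with any aspect ratios. There are then
$n-\prod_j(q_j-1)\le n\sum_j1/q_j$ uncanceled upper corners, so
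$\Var[\hat f_n(x)]\le k(0)^2(2nh^2)^{-1}\sum_j1/q_j$.

\section{Conclusion}\label{sec:conclusion}

Both main bounds of \cite{BLOP} come from one elementary fact: composing a function of
one variable with a monotone function does not increase its total variation. Applied to
the derivatives of the kernel along coordinate lines, this fact makes the last
differentiation in the Hardy--Krause variation free. Applied to the kernel itself, it
makes the bounds on the cell variances of a stratified sample telescope. The rates
obtained are those of \cite{BLOP}, and we do not address the larger gains that RQMC
showed in the experiments reported there.

\end{document}
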